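\documentclass[10pt]{amsart}

\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{tikz-cd}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Toe}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\vol}{\mathrm{vol}}

\theoremstyle{definition}
\newtheorem{ithm}{Theorem}
\renewcommand{\theithm}{\Alph{ithm}}
\newtheorem{icor}[ithm]{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{Foliation models for Kirchberg algebras}
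\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a stable UCT Kirchberg algebra is the C$^*$-algebra of a smooth foliation of a (not necessarily compact) manifold if and only if it does not absorb the CAR algebra. The foliation can be chosen transversely orientable precisely when the K-theory has $\Z$ as a direct summand. In particular, the stabilised Cuntz algebra $\O_k\otimes\K$ comes from a foliation if and only if $k$ is odd or infinite.
\end{abstract}

\maketitle

\section*{Introduction}

Connes associated a C$^*$-algebra $C^*_r(M,\F)$ to every foliated manifold $(M,\F)$ as a substitute for the space of leaves (\cite{Con82}). This algebra is stable when the leaves have positive dimension (\cite{HS83}), and it is simple when the foliation is minimal and has a Hausdorff holonomy groupoid (\cite{FS82}). Several basic examples of the classification programme arise in this way. Kronecker foliations give the stabilised irrational rotation algebras, and weak stable foliations of geodesic flows on closed hyperbolic surfaces give Kirchberg algebras (see \cite{AD97}).

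This paper addresses the realisation problem: which C$^*$-algebras come from foliations? For topological groupoids in place of foliations, much is known. Every Kirchberg algebra satisfying the universal coefficient theorem (UCT) has an \'etale groupoid model (\cite{Spi07,Kat08}), and every classifiable C$^*$-algebra has a twisted one (\cite{Li20}). Evington and Sibbel recently showed that the models for UCT Kirchberg algebras can be made principal (\cite{ES26a,ES26b}; see also \cite{DPS26}). These constructions are based on path spaces and inverse limits, whereas a foliation requires a groupoid of local diffeomorphisms of a manifold.

One restriction in the smooth setting is classical. Connes' transverse fundamental class shows that the K-theory of a transversely oriented foliation contains an element of infinite order (\cite{Con86}; see also \cite{HS87}). Without orientability this fails, and the K-theory can be finite. To our knowledge, no stable UCT Kirchberg algebra had been shown not to come from a foliation, and no general existence theorem was available. We solve the realisation problem for this class. Throughout, foliations are smooth and manifolds need not be compact.

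\begin{ithm}\label{thm:A}
Let $A$ be a stable UCT Kirchberg algebra. The following are equivalent:
\begin{enumerate}[(i)]
\item $A\cong C^*_r(M,\F)$ for some foliated manifold $(M,\F)$;
\item multiplication by $2$ on $K_0(A)\oplus K_1(A)$ is not bijective;
\item $A\not\cong A\otimes M_{2^\infty}$.
\end{enumerate}
When these conditions hold, $\F$ can be chosen to be a minimal foliation by surfaces with a Hausdorff holonomy groupoid. If the K-theory of $A$ is finitely generated, $\F$ can in addition be chosen without holonomy.
\end{ithm}

The transversely orientable case has a different answer. Here, an integral form of Connes' restriction turns out to be the only one.

\begin{ithm}\label{thm:B}
A stable UCT Kirchberg algebra $A$ is the C$^*$-algebra of a transversely orientable foliation if and only if $K_0(A)$ or $K_1(A)$ has a direct summand isomorphic to $\Z$. The foliation can then be chosen minimal and without holonomy.
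\end{ithm}

For the Cuntz algebras, the answer depends on the parity of the number of generators.

\begin{icor}\label{cor:C}
Let $2\leq k\leq\infty$. Then $\O_k\otimes\K$ is the C$^*$-algebra of a foliation if and only if $k$ is odd or $k=\infty$. It is the C$^*$-algebra of a transversely orientable foliation if and only if $k=\infty$.
\end{icor}

The manifolds in our general construction are not compact. For $k\equiv3\pmod 4$, we also give a model for $\O_k\otimes\K$ on a closed $5$-manifold, but we do not determine which algebras occur on closed manifolds in general.

The necessity of the conditions above is not special to Kirchberg algebras.

\begin{ithm}\label{thm:D}
Let $(M,\F)$ be a foliated manifold. Let $A$ be its full C$^*$-algebra, or its reduced C$^*$-algebra if the latter is nuclear. Then multiplication by $2$ on $K_0(A)\oplus K_1(A)$ is not bijective. If $\F$ is transversely orientable of codimension $q$, then $K_q(A)$ has a direct summand isomorphic to $\Z$.
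\end{ithm}

Thus neither $\O_2$ nor the CAR algebra is Morita equivalent to the C$^*$-algebra of a foliation, whether or not the holonomy groupoid is Hausdorff. The orientable part of Theorem \ref{thm:D} is in essence due to Connes and Hilsum--Skandalis (\cite{Con86,HS87}), and we include a short proof of the form that we need. The general statement follows by passing to the transverse orientation cover.

Most of the work lies in the existence results. We start with a groupoid that has finite orbits and the correct K-theory, and we adjoin a contraction of a given ball into a wandering open set. As in Klein's combination theorem for Kleinian groups, this introduces no relations. The new generator does create an unwanted K-theory class, which we cancel by attaching a new chart along a solid torus. A Poincar\'e series estimate shows that wandering points remain dense, so the step can be repeated until the C$^*$-algebra is simple and purely infinite. Finally, we remove the new isotropy by a skew product with the translation action of $\R$. Twisting along a cocycle to obtain a principal groupoid is a known technique (\cite{BCSS16,SW24,ES25}). In those papers the cocycle is integer valued. Here it has to be real valued and is constructed along with the groupoid.

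\subsection*{Structure of paper}
Section \ref{sec:prelim} collects background material. The basic step is described in Section \ref{sec:construction}, and Section \ref{sec:K} shows that it preserves K-theory. We iterate it in Section \ref{sec:iteration} and construct the initial groupoids in Section \ref{sec:seeds}. Theorem \ref{thm:D} is proved in Section \ref{sec:obstruction}, and the remaining results are deduced in Section \ref{sec:models}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Manifolds are smooth, non-empty, Hausdorff, second countable and of pure dimension. They have no boundary unless stated otherwise, and they may be disconnected. We write $\K$ for the compact operators on a separable infinite-dimensional Hilbert space, and we set $\Z_n=\Z/n\Z$ and $\Z_{2^\infty}=\Z[\frac12]/\Z$. An abelian group is \emph{uniquely $2$-divisible} if multiplication by $2$ is bijective.

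Degrees in K-theory are taken modulo $2$, and $K^i(X)=K_i(C_0(X))$. A $^*$-homomorphism is a \emph{K-equivalence} if it induces isomorphisms on $K_0$ and $K_1$. The \emph{point class} of a connected $q$-manifold $X$ is the image $p\in K^q(X)$ of the Bott generator of an open ball in $X$. It is well defined up to sign.

By the Kirchberg--Phillips theorem, two stable UCT Kirchberg algebras are isomorphic if and only if they have isomorphic $K_0$-groups and isomorphic $K_1$-groups; see \cite[Theorem 8.4.1]{Ror02}.

\subsection{Groupoids of germs}
A \emph{germ groupoid} on a manifold $T$ is the groupoid $\G$ of germs of a pseudogroup generated by countably many diffeomorphisms between open subsets of $T$. It is a second countable \'etale groupoid with unit space $T$. It is Hausdorff if and only if every limit of units is a unit, and in that case it is topologically principal (\cite[Proposition 3.6]{Ren08}).

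We write $r,s$ for the range and source maps and $Dg$ for the derivative of a germ $g$ at $s(g)$. For $O\subseteq T$, we set $\G|_O=r^{-1}(O)\cap s^{-1}(O)$ and $\G\cdot O=r(s^{-1}(O))$. An \emph{isotropy element} is a germ $g$ with $r(g)=s(g)$. We call $\G$ \emph{connected} if $T$ is not the union of two disjoint non-empty open invariant sets, and \emph{oriented} if $\G$ preserves an orientation of $T$.

If $C^*_r(\G)$ is nuclear, then $C^*(\G)=C^*_r(\G)$; see \cite{ADR00} for Hausdorff groupoids and \cite{BGHL25} in general. Now let $\G$ be Hausdorff. We use the following standard facts without further comment (\cite{Ren80,ADR00,Tu99}).
\begin{enumerate}[(i)]
\item $\G$ is amenable if and only if $C^*_r(\G)$ is nuclear, and then $C^*_r(\G)$ satisfies the UCT.
\item An open subgroupoid $\HH\subseteq\G$ gives an inclusion $C^*_r(\HH)\subseteq C^*_r(\G)$.
\item If $O\subseteq T$ is open, then $C^*_r(\G|_O)$ is a full hereditary subalgebra of the ideal $C^*_r(\G|_{\G\cdot O})$. In particular, its inclusion in this ideal is a K-equivalence.
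\item If $O\subseteq T$ is open and invariant, then $C^*(\G|_O)$ is an ideal of $C^*(\G)$ with quotient $C^*(\G|_{T\setminus O})$.
\end{enumerate}

\subsection{Foliations}\label{subsec:foliations}
Restricting the holonomy groupoid of $(M,\F)$ to a complete transversal $T$ gives a germ groupoid $\G$ on $T$. The full and reduced C$^*$-algebras of $(M,\F)$ are Morita equivalent to those of $\G$, and they are stable if the leaves have positive dimension (\cite{HS83}). The foliation is minimal, without holonomy, or transversely orientable precisely when $\G$ is minimal, principal, or oriented, respectively. Its holonomy groupoid is Hausdorff precisely when $\G$ is. The following converse is well known.

\begin{prp}\label{prop:realise}
Every germ groupoid arises in this way from a foliation with two-dimensional leaves.
\end{prp}
\begin{proof}
Let $h_j:U_j\to U_j'$, for $j\in\N$, generate the groupoid on $T$. Let $N\subseteq T\times\R^2$ be the union of $T\times\R\times(-1,0)$ and the open sets
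\begin{equation}
U_j\times(4j,4j+1)\times(-1,3),\qquad U'_j\times(4j+2,4j+3)\times(-1,3).
\end{equation}
Identify $(x,u,v)$ with $(h_j(x),u+2,4-v)$ whenever $x\in U_j$, $u\in(4j,4j+1)$ and $v\in(1,3)$. The graph of this gluing is closed in $N\times N$, so the quotient $M$ is a manifold. The fibres of the projection $N\to T$ are connected, and they define a foliation of $M$. The set $T\times\{(0,-\frac12)\}$ is a complete transversal. The holonomy along a leafwise path is the composition of the maps $h_j^{\pm1}$ corresponding to the bands that it crosses, and all such compositions occur.
\end{proof}

\subsection{Cuntz--Pimsner algebras}
We need the following combination of results of Pimsner and Katsura; see \cite[Theorem 4.4]{Pim97}, \cite[Sections 7 and 8]{Kat04} and the gauge-invariant uniqueness theorem \cite[Corollary 11.8]{Kat07}.

\begin{thm}\label{thm:Pimsner}
Let $A\subseteq B$ be separable C$^*$-algebras, and let $\E\subseteq B$ be a closed $A$-subbimodule with $\E^*\E\subseteq A$. Suppose that $A$ and $\E$ generate $B$, and that there is a circle action on $B$ that fixes $A$ pointwise and acts on $\E$ by scalar multiplication. Let $\Toe_\E\supseteq A$ be the Toeplitz algebra of the correspondence $\E$, with generators $\tau(\xi)$ for $\xi\in\E$, and let $\mathcal N$ be the kernel of the canonical surjection $\Toe_\E\to B$.
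\begin{enumerate}[(i)]
\item The inclusion $A\to\Toe_\E$ is a K-equivalence. If $A$ is nuclear, so is $B$.
\item The left action $\phi$ maps the ideal $J=A\cap\overline{\mathrm{span}}\,\E\E^*$ into the compact operators on $\E$. The formula $j(a)=a-\psi(\phi(a))$ defines a K-equivalence $j:J\to\mathcal N$. Here, $\psi$ is the $^*$-homomorphism that sends the rank one operator $\xi\langle\eta,\cdot\,\rangle$ to $\tau(\xi)\tau(\eta)^*$.
\end{enumerate}
\end{thm}

Indeed, $B$ is the relative Cuntz--Pimsner algebra determined by $J$, and $j$ identifies $J$ with a full corner of $\mathcal N$.

\section{The main construction}\label{sec:construction}

In this section, we enlarge a germ groupoid so that a prescribed ball is contracted into a prescribed open set. We first isolate the class of groupoids to which the construction applies.

Let $\G$ be a germ groupoid on $T$, and fix a Riemannian metric on $T$. For $C\subseteq T$ and $x\in T$, consider the Poincar\'e series
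\begin{equation}
S_\G(C,x)=\sum_{g\in\G,\ s(g)=x,\ r(g)\in C}\|Dg\|.
\end{equation}

\begin{dfn}
An open set $\Phi\subseteq T$ is a \emph{fundamental domain} for $\G$ if
\begin{enumerate}
\item[(F1)] $\G|_\Phi$ consists of units;
\item[(F2)] $T\setminus\G\cdot\Phi$ has measure zero;
\item[(F3)] $\sup_{x\in L}S_\G(C,x)<\infty$ for all compact sets $C\subseteq T$ and $L\subseteq\Phi$.
\end{enumerate}
We call $\G$ \emph{admissible} if $\dim T\geq2$ and $\G$ is Hausdorff, amenable, connected, and has a fundamental domain.
\end{dfn}

These conditions do not depend on the metric. Note that $\G\cdot N$ is a null set whenever $N$ is.

\begin{lem}\label{lem:shift}
If $\G$ is admissible, then every non-empty open set $V\subseteq T$ meets some fundamental domain.
\end{lem}
\begin{proof}
Let $\Phi$ be a fundamental domain. By (F2), there are a small open ball $O$ with $\overline O\subseteq\Phi$ and a diffeomorphism $\gamma$, defined near $\overline O$ and with germs in $\G$, such that $\gamma(O)\subseteq V$. The open sets $\Phi\setminus\overline O$ and $\gamma(O)$ are disjoint by (F1), and their union satisfies (F1)--(F3).
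\end{proof}

\subsection{Adjoining a contraction}
Let $\G$ be an admissible groupoid on a $q$-manifold $T$. By a \emph{chart} we mean an open subset of $T$ identified with the whole of $\R^q$. Fix a chart, and in it a closed ball $B$ and a non-empty open set $V$ disjoint from $B$.

By Lemma \ref{lem:shift}, there is a fundamental domain $\Phi$ that meets $V$. Translating the coordinates, we may assume that $V\cap\Phi$ contains a closed ball $L$ centred at $0$. Choose an open half-space $\Omega\supseteq B$ with $0\in\partial\Omega$, and $0<a<b$, such that
\begin{equation}
B\subseteq U=\{x\in\Omega:a<|x|<b\}.
\end{equation}
We use a metric that is Euclidean on $\{|x|\leq b\}$. By (F3), there is $\epsilon>0$ with
\begin{equation}\label{eqn:epsilon}
\epsilon b<a,\qquad \epsilon\overline U\subseteq L,\qquad \epsilon\sup_{x\in L}S_\G(\overline U,x)\leq\tfrac12.
\end{equation}
Set $W=\epsilon U$ and define $\theta:U\to W$ by $\theta(x)=\epsilon x$. Then $\theta(B)\subseteq V$ and $U\cap W=\emptyset$. Let $\Theta$ be the set of germs of $\theta$, and let $\G'$ be the germ groupoid on $T$ generated by $\G$ and $\Theta$.

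For $n\geq0$, consider the open set $P_n=\G(\Theta\G)^n\subseteq\G'$. Since $W\subseteq\Phi$, the set $\Theta^{-1}\G\Theta$ consists of units. Hence $P_1^{-1}P_1\subseteq\G$, and by induction
\begin{equation}\label{eqn:cancel}
P_n^{-1}P_m\subseteq P_{m-n}\qquad(m\geq n).
\end{equation}
It follows that a product of sets $P_mP_n^{-1}$ and $P_{m'}P_{n'}^{-1}$ is contained in a set $P_{m''}P_{n''}^{-1}$ with $m''-n''=(m-n)+(m'-n')$. Therefore
\begin{equation}\label{eqn:normal-form}
\G'=\bigcup_{m,n\geq0}P_mP_n^{-1}.
\end{equation}
Since $r(\Theta\G)\subseteq W\subseteq L$, induction and \eqref{eqn:epsilon} give the estimate
\begin{equation}\label{eqn:estimate}
\sum_{\alpha\in(\Theta\G)^n,\ s(\alpha)=x}\|D\alpha\|\leq2^{-n}\qquad(x\in L,\ n\geq1).
\end{equation}

\begin{lem}\label{lem:degree}
The groupoid $\G'$ is Hausdorff, and there is a continuous cocycle $\deg:\G'\to\Z$ that equals $m-n$ on $P_mP_n^{-1}$. Every isotropy element of degree zero is conjugate in $\G'$ to an element of $\G$. There are only countably many isotropy elements of non-zero degree.
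\end{lem}
\begin{proof}
Let $g=\alpha\beta^{-1}$ be an isotropy element, where $\alpha\in P_m$, $\beta\in P_n$ and $m\geq n$. Then $\beta^{-1}g\beta=\beta^{-1}\alpha\in P_{m-n}$ by \eqref{eqn:cancel}. If $m=n$, this element lies in $\G$. If $m>n$, it is conjugate to an isotropy element in $(\Theta\G)^{m-n}$, which is based at a point of $W$. By \eqref{eqn:estimate}, all eigenvalues of $Dg$ then have modulus less than $1$. Taking inverses covers the case $m<n$. So $1$ is not an eigenvalue of $Dg$ when $m\neq n$.

In particular, $P_mP_n^{-1}$ contains no unit when $m\neq n$. Together with the multiplication rule above, this shows that $\deg$ is a well-defined cocycle. It is continuous because the sets $P_mP_n^{-1}$ are open. An isotropy element of non-zero degree is a germ at an isolated fixed point. These elements therefore form a discrete, and hence countable, subset of $\G'$.

Finally, let $g$ be a limit of units. Then $g$ is an isotropy element with $Dg=\id$, so it is conjugate to some $g_0\in\G$. The element $g_0$ is also a limit of units. As $\G$ is Hausdorff, $g_0$ is a unit, and so is $g$.
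\end{proof}

The next lemma is what allows the construction to be repeated.

\begin{lem}\label{lem:domain}
The set $\Phi'=\Phi\setminus\overline W$ is a fundamental domain for $\G'$.
\end{lem}
\begin{proof}
For $n\geq1$, we have $r(P_n)\subseteq\G\cdot W$, and this set is disjoint from $\Phi'$. By \eqref{eqn:normal-form}, an element of $\G'$ with source in $\Phi'$ therefore lies in some $P_m$. If its range is also in $\Phi'$, then $m=0$. This proves (F1).

Let $C\subseteq T$ be compact and $x\in\Phi'$. Writing $P_m=\G(\Theta\G)^{m-1}(\Theta\G)$ for $m\geq1$ and summing \eqref{eqn:estimate}, we obtain
\begin{equation}
S_{\G'}(C,x)\leq S_\G(C,x)+2\epsilon\,S_\G(\overline U,x)\sup_{y\in L}S_\G(C,y).
\end{equation}
This proves (F3).

For (F2), it suffices to show that $N=W\setminus\G'\cdot\Phi'$ is a null set, because $\partial W$ is null. For almost every $y\in N$, the point $\theta^{-1}(y)$ lies in $\G\cdot(\Phi'\cup W)$. It does not lie in $\G'\cdot\Phi'$, so it lies in $\G\cdot N$. Thus $y=r(\alpha)$ for some $\alpha\in\Theta\G$ with $s(\alpha)\in N$. By change of variables and \eqref{eqn:estimate},
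\begin{equation}
\vol(N)\leq\int_N\ \sum_{\alpha\in\Theta\G,\ s(\alpha)=x}\|D\alpha\|^q\,dx\leq\tfrac12\vol(N).
\end{equation}
Since $\vol(N)$ is finite, it is zero.
\end{proof}

\subsection{Attaching a chart}
The quotient of $\overline\Omega\setminus\{0\}$ by the dilation group $\epsilon^{\Z}$ is the product of a circle and a closed $(q-1)$-ball. Embed it smoothly in a new copy $X$ of $\R^q$, and let $\pi:\overline\Omega\setminus\{0\}\to X$ be the resulting map. Set
\begin{equation}
Y=\{x\in\Omega:\epsilon a<|x|<b\},\qquad Z=\pi(Y)=\pi(\Omega).
\end{equation}
Then $Y$ is diffeomorphic to $\R^q$ and contains $U\cup W$, while $Z$ is an open solid torus. Let $\Pi$ be the set of germs $\pi_y$ of $\pi$ at points $y\in Y$. We define $\G^+$ to be the germ groupoid on $T\sqcup X$ generated by $\G'$ and $\Pi$.

Since $\epsilon b<a$, the only pairs of distinct points of $Y$ with the same image under $\pi$ are the pairs $\{y,\theta(y)\}$ with $y\in U$. Thus
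\begin{equation}\label{eqn:H}
\HH':=\Pi^{-1}\Pi=Y\cup\Theta\cup\Theta^{-1}
\end{equation}
is an open subgroupoid of $\G'$. Consequently,
\begin{equation}\label{eqn:Gplus}
\G^+=\G'\cup\Pi\G'\cup\G'\Pi^{-1}\cup\Pi\G'\Pi^{-1}\cup X.
\end{equation}
In particular, $\G^+|_T=\G'$ and $\G^+\cdot T=T\sqcup Z$, and there are only units over $X\setminus Z$.

\begin{prp}\label{prop:Gplus}
The groupoid $\G^+$ is Hausdorff and connected, and it has a fundamental domain. Every $\G$-invariant orientation of $T$ extends to a $\G^+$-invariant orientation of $T\sqcup X$.
\end{prp}
\begin{proof}
A limit of units based in $T\sqcup Z$ is conjugate to a limit of units in $\G'$, so $\G^+$ is Hausdorff by Lemma \ref{lem:degree}. It is connected because $\G$ and $X$ are. The set $\Phi'\sqcup(X\setminus\overline Z)$ satisfies (F1) and (F2) by Lemma \ref{lem:domain}. It satisfies (F3) because
\begin{equation}
S_{\G^+}(C,x)\leq S_{\G'}(C\cap T,x)+S_{\G'}(\overline Y,x)\sup_{y\in\overline Y}\|D\pi_y\|
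\end{equation}
for $x\in\Phi'$. Finally, $\theta$ preserves both orientations of the chart, and $X$ can be oriented so that $\pi$ preserves orientation.
\end{proof}

\subsection{Extending cocycles}
We call a real-valued cocycle \emph{free} if it is non-zero on every isotropy element that is not a unit.

\begin{lem}\label{lem:cocycle}
Let $c:\G\to\R$ be a smooth cocycle. For every $t\in\R$, there is a smooth cocycle $c_t:\G^+\to\R$ that extends $c$ and equals $t$ on $\Theta$. If $c$ is free, then $c_t$ is free for all but countably many $t$.
\end{lem}
\begin{proof}
An element $\alpha\in P_n$ has a unique expression $g_n\theta_n\cdots g_1\theta_1g_0$ with $g_i\in\G$ and $\theta_i\in\Theta$. Indeed, if $n\geq1$, then $g_n$ is the only element of $\G$ with source in $W$ and range $r(\alpha)$. This also determines $\theta_n$, and we continue by induction. Set $c_t(\alpha)=nt+\sum_ic(g_i)$. This function is additive on $\bigcup_nP_n$.

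Next, set $c_t(\alpha\beta^{-1})=c_t(\alpha)-c_t(\beta)$ for $\alpha\in P_m$ and $\beta\in P_n$. Suppose that $\alpha\beta^{-1}=\alpha'\beta'^{-1}$ is another such expression, with $\beta'\in P_{n'}$ and $n'\geq n$. By \eqref{eqn:cancel}, there is $\delta\in P_{n'-n}$ with $\beta'=\beta\delta$ and $\alpha'=\alpha\delta$. Hence $c_t$ is well defined on $\G'$. The same cancellation shows that it is a cocycle, and it is smooth by its formula.

Define $c_t(\pi_y)=-t\log|y|/\log\epsilon$ for $y\in Y$, and let $c_t$ vanish on $X$. Then $c_t(\pi_y)=c_t(\pi_{\theta(y)})+t$ for $y\in U$. By \eqref{eqn:H} and \eqref{eqn:Gplus}, this is the only relation needed for $c_t$ to extend to a smooth cocycle on $\G^+$.

Every non-unit isotropy element of $\G^+$ is conjugate to one in $\G'$, where $c_t=c_0+t\deg$. Suppose that $c$ is free. By Lemma \ref{lem:degree}, $c_t$ is non-zero on the non-unit isotropy elements of degree zero. Each of the countably many remaining ones excludes a single value of $t$.
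\end{proof}

\section{K-theory of \texorpdfstring{$C^*(\G^+)$}{C*(G+)}}\label{sec:K}

We keep the notation of the previous section. The idea is to compare the inclusion $\G\subseteq\G^+$ with a local model, in which $\G$ is replaced by the space $Y$.

\begin{prp}\label{prop:K}
The groupoid $\G^+$ is admissible, and the inclusion $C^*(\G)\to C^*(\G^+)$ is a K-equivalence.
\end{prp}
\begin{proof}
Let $\E$ be the closure of $C_c(P_1)$ in $C^*_r(\G')$. By \eqref{eqn:cancel} and \eqref{eqn:normal-form}, Theorem \ref{thm:Pimsner} applies to $\E$ and $C^*(\G)\subseteq C^*_r(\G')$, with the circle action induced by $\deg$. In particular, $\G'$ is amenable. The algebra $C^*(\G^+)$ has an ideal that is Morita equivalent to $C^*(\G')$, with quotient $C_0(X\setminus Z)$. So $\G^+$ is amenable, and it is admissible by Proposition \ref{prop:Gplus}.

We claim that the ideal $J$ of Theorem \ref{thm:Pimsner} is $C^*(\G|_{\G\cdot W})$. The elements $\xi\xi^*$ with $\xi\in C_c(\Theta)$ span a dense subspace of $C_0(W)$. So $J$ contains $C_0(W)$ and the ideal that it generates. Conversely, let $(e_i)$ be an approximate unit for $C_0(\G\cdot W)$. Then $e_i\xi\to\xi$ for $\xi\in\E$, so $e_ix\to x$ for $x\in J$. This proves the claim. Since $\G|_W=W$, the inclusion $C_0(W)\to J$ is a K-equivalence.

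Theorem \ref{thm:Pimsner} also applies to $C_0(Y)\subseteq C^*(\HH')$ and the closure $\E_0$ of $C_c(\Theta)$. The corresponding ideal is $C_0(W)$. We write $j_0:C_0(W)\to\mathcal N_0$ for the associated K-equivalence. The inclusions $C_0(Y)\subseteq C^*(\G)$ and $\E_0\subseteq\E$ induce a $^*$-homomorphism $\Toe_{\E_0}\to\Toe_\E$, which maps $\mathcal N_0$ into $\mathcal N$. It intertwines $j_0$ and $j$, since both send $\xi\xi^*$ to $\xi\xi^*-\tau(\xi)\tau(\xi)^*$ for $\xi\in C_c(\Theta)$. Hence $\mathcal N_0\to\mathcal N$ is a K-equivalence.

Let $\HH^+\subseteq\G^+$ be the open subgroupoid on $Y\sqcup X$ generated by $\Pi$. We have a commutative diagram
\begin{equation}
\begin{tikzcd}[column sep=small]
C_0(Y)\arrow[r]\arrow[d]&\Toe_{\E_0}\arrow[r]\arrow[d]&C^*(\HH')\arrow[r]\arrow[d]&C^*(\HH^+|_{Y\sqcup Z})\arrow[r]\arrow[d]&C^*(\HH^+)\arrow[d]\\
C^*(\G)\arrow[r]&\Toe_\E\arrow[r]&C^*(\G')\arrow[r]&C^*(\G^+|_{T\sqcup Z})\arrow[r]&C^*(\G^+).
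\end{tikzcd}
\end{equation}
Each square induces a K-equivalence between the mapping cones of its two vertical arrows. In the first and third squares, this holds because the horizontal arrows are K-equivalences. In the second square, the horizontal arrows are surjective, and the map $\mathcal N_0\to\mathcal N$ between their kernels is a K-equivalence. In the fourth square, they are inclusions of ideals, and the induced map on quotients is the identity of $C_0(X\setminus Z)$.

By the five lemma, it now suffices to show that the composition of the top row is a K-equivalence. We have $\HH^+|_X=X$, and $X$ meets every orbit of $\HH^+$. So $C_0(X)\to C^*(\HH^+)$ is a K-equivalence. Both $X$ and $Y$ are diffeomorphic to $\R^q$, so their K-theory is freely generated by their point classes. These classes have the same image in $K_q(C^*(\HH^+))$ up to sign, because a bisection of $\HH^+$ carries a small ball in $Y$ onto a ball in $X$. The result follows.
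\end{proof}

\section{From admissible groupoids to Kirchberg algebras}\label{sec:iteration}

We now perform the main construction infinitely often and then take a skew product.

\begin{thm}\label{thm:iteration}
Let $\G_0$ be an admissible groupoid. Then there is a minimal Hausdorff germ groupoid $\G$ such that $C^*_r(\G)$ is a UCT Kirchberg algebra and
\begin{equation}\label{eqn:shift}
K_i(C^*_r(\G))\cong K_{i+1}(C^*(\G_0))\qquad(i=0,1).
\end{equation}
If $\G_0$ is principal, so is $\G$. If $\G_0$ is oriented, so is $\G$.
\end{thm}
\begin{proof}
We construct admissible groupoids $\G_n$ on manifolds $T_n=T_0\sqcup X_1\sqcup\dots\sqcup X_n$, together with compatible smooth cocycles $c:\G_n\to\R$. We start with $c=0$ on $\G_0$. Fix a countable cover of $T_0$ by charts, and regard each $X_n$ as a further chart. A ball in one of these charts is \emph{rational} if its centre and radius are. A \emph{task} is a triple $(B,V,I)$, where $B$ is a closed rational ball, $V$ is an open rational ball in the same chart and disjoint from $B$, and $I$ is a non-empty open interval with rational endpoints.

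To perform this task at stage $n$, set $\G_{n+1}=\G_n^+$, formed with respect to $B$ and $V$, and extend $c$ by Lemma \ref{lem:cocycle} with some $t\in I$. The groupoid $\G_{n+1}$ is admissible by Proposition \ref{prop:K}. If $\G_0$ is principal, then its zero cocycle is free, and we choose $t$ so that $c$ remains free. Each stage creates only countably many new tasks, so we can arrange that every task is eventually performed.

The union $\G_\infty=\bigcup_n\G_n$ is a connected Hausdorff germ groupoid on $T_\infty=\bigcup_nT_n$. Since each $\G_n$ is open in it, $C^*_r(\G_\infty)$ is the closure of $\bigcup_nC^*(\G_n)$. It is therefore nuclear, and it has the same K-theory as $C^*(\G_0)$ by Proposition \ref{prop:K}.

Let $\G=\G_\infty\times_c\R$ be the skew product. This is the Hausdorff germ groupoid on $T_\infty\times\R$ in which $(g,u)$ has source $(s(g),u)$ and range $(r(g),u+c(g))$. It is principal if $c$ is free, and it is oriented if $\G_0$ is, by Proposition \ref{prop:Gplus}. By \cite[Theorem II.5.7]{Ren80}, $C^*(\G)\cong C^*(\G_\infty)\rtimes\R$. Thus $\G$ is amenable and $C^*_r(\G)$ satisfies the UCT. Connes' Thom isomorphism (\cite{Con81}) gives \eqref{eqn:shift}.

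It remains to prove minimality, simplicity and pure infiniteness. For a closed rational ball $B$ and an open set $V\subseteq T_\infty$, write $B\to V$ if some open bisection of $\G_\infty$ is defined on all of $B$ and maps it into $V$.

\smallskip
\emph{Claim 1. We have $B\to V$ whenever $V$ is non-empty.}
Suppose first that $V$ is a rational ball in the same chart as $B$. Choose a closed rational ball $B'$ in this chart that is disjoint from both. The tasks give $B\to\mathrm{int}(B')$ and $B'\to V$, so $B\to V$.

Now fix $B$, and call a chart \emph{good} if $B\to V$ for all its non-empty open subsets $V$. Suppose that some orbit meets both a good chart $O$ and a chart $O'$. Then $B\to\mathrm{int}(B')$ for some closed rational ball $B'\subseteq O'$, so $O'$ is good by the previous paragraph. Hence the union of the good charts and the union of the other charts are disjoint open invariant sets. As $\G_\infty$ is connected, every chart is good.

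\smallskip
\emph{Claim 2. Let $C\subseteq T_\infty\times\R$ be compact, and let $O\subseteq T_\infty\times\R$ be open and non-empty. Then there are finitely many open bisections of $\G$ whose sources cover $C$ and whose ranges are disjoint subsets of $O$.}
Since $O$ contains arbitrarily many disjoint non-empty open sets, we may assume that $C$ is the product of a closed rational ball and a compact interval. We may also assume that $O=V\times O_1$ for an open rational ball $V$ and an open interval $O_1$. Choose a closed rational ball $B'$ in the same chart as $V$ and disjoint from it. By Claim 1, a single bisection of $\G$ maps $C$ into $B'\times C'$ for some compact interval $C'$.

Cover $C'$ by compact intervals $C_1,\dots,C_l$ that are shorter than $O_1$. Choose non-empty open intervals $I_i$ with rational endpoints such that $C_i+I_i\subseteq O_1$, and choose disjoint open rational balls $V_1,\dots,V_l\subseteq V$. The task $(B',V_i,I_i)$ provides a bisection that maps $B'\times C_i$ into $V_i\times O_1$. Composing and restricting these bisections proves the claim.

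\smallskip
Claim 2 shows that $\G$ is minimal. Let $x,y\in C^*_r(\G)$ be positive with $x\neq0$. Since $\G$ is topologically principal, there is a non-zero positive $h\in C_0(T_\infty\times\R)$ that is Cuntz subequivalent to $x$, written $h\precsim x$ (\cite[Lemma 3.2]{BCS15}). Let $f\in C_c(T_\infty\times\R)$ be positive. Apply Claim 2 to the support of $f$ and the set $\{h>0\}$, and call the resulting bisections $\Sigma_i$. Using a partition of unity, choose $z_i\in C_c(\Sigma_i)$ with $\sum_iz_i^*z_i=f$, and put $z=\sum_iz_i$. The ranges of the $\Sigma_i$ are disjoint subsets of $\{h>0\}$. Hence $z^*z=f$, and $zz^*$ lies in the hereditary subalgebra generated by $h$. Therefore
\begin{equation}
fyf\precsim f\precsim h\precsim x.
\end{equation}
Letting $f$ run through an approximate unit gives $y\precsim x$. Hence $C^*_r(\G)$ is simple and purely infinite.
\end{proof}

\section{Admissible groupoids with prescribed K-theory}\label{sec:seeds}

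In this section, we supply the input for Theorem \ref{thm:iteration}. Each example is obtained by gluing an open subset of Euclidean space to a standard piece.

\subsection{Gluing}
Let $\Lambda_0,\Lambda_1$ be countable abelian groups, and consider the wedge of Moore spaces
\begin{equation}\label{eqn:Moore}
M(\Lambda_0,2)\vee M(\Lambda_1,3).
\end{equation}
This is a countable complex of dimension at most $4$. By a mapping telescope construction, any such complex is homotopy equivalent to a locally finite simplicial complex of dimension at most $5$. Taking a regular neighbourhood of a closed embedding, we see that it is homotopy equivalent to a connected open set $X\subseteq\R^q$, for any $q\geq11$.

For open subsets of $\R^q$, Poincar\'e duality identifies $K^{q-i}$ with K-homology with compact supports in degree $i$, naturally for inclusions. Thus
\begin{equation}\label{eqn:K-Moore}
K^q(X)=\Z p\oplus\Lambda_0,\qquad K^{q+1}(X)=\Lambda_1.
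\end{equation}
Any $\lambda\in\Lambda_0=\pi_2(X)$ is represented by an embedded sphere, whose normal bundle is trivial. An open tubular neighbourhood $U$ of this sphere has $K^q(U)=\Z p\oplus\Z e$ and $K^{q+1}(U)=0$, and its inclusion in $X$ sends $p$ to $p$ and $e$ to $\lambda$.

\begin{lem}\label{lem:glue}
Let $\G_1$ be an admissible groupoid on a $q$-manifold $T_1$ with fundamental domain $\Phi$, and let $X$ be a connected $q$-manifold. Let $N$ be a compact $q$-manifold with boundary that is embedded both in $\Phi$ and in $X$, and let $U$ be its interior. Let $\G_0$ be the germ groupoid on $T_1\sqcup X$ generated by $\G_1$ and the identification of the two copies of $U$. Then $\G_0$ is admissible, and it is principal if $\G_1$ is. If the maps
\begin{equation}\label{eqn:MV}
K^i(U)\to K_i(C^*(\G_1))\oplus K^i(X)
\end{equation}
induced by the inclusions are injective for $i=0,1$, then $K_i(C^*(\G_0))$ is the cokernel of \eqref{eqn:MV}.
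\end{lem}
\begin{proof}
By (F1), the restrictions of $\G_0$ to $T_1$, $X$ and either copy of $U$ are $\G_1$, $X$ and $U$, respectively. The open invariant sets $\G_0\cdot T_1$ and $\G_0\cdot X$ cover the unit space, and their intersection is $\G_0\cdot U$. It follows that $\G_0$ is Hausdorff and connected, and that it is principal if $\G_1$ is. Moreover, $C^*_r(\G_0)$ is the sum of two ideals that are Morita equivalent to $C^*(\G_1)$ and $C_0(X)$, and their intersection is Morita equivalent to $C_0(U)$. This gives amenability, and the Mayer--Vietoris sequence gives the K-theory. A fundamental domain is $\Phi\sqcup(X\setminus N)$.
\end{proof}

\subsection{An involution}
Groups such as $\Z[\frac13]$ and $\Z_{2^\infty}$ have no non-zero cyclic direct summand. To realise them, we use a piece with isotropy. Let $E=\C P^2\setminus\{[0:0:1]\}$, and define involutions of $E$ and of $Q=E\times\R$ by
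\begin{equation}
\kappa[u:v:w]=[\bar v:\bar u:\bar w],\qquad\sigma(z,t)=(\kappa z,-t).
\end{equation}
Let $F=\{[1:0:w]:w\in\C\}$. This is a closed subset of $E$ disjoint from $\kappa F$. Set
\begin{equation}
Q'=Q\setminus\big((F\cup\kappa F)\times\R\big)=\{uv\neq0\}\times\R.
\end{equation}
We write $K^i_\sigma$ for $\Z_2$-equivariant K-theory (\cite{Seg68}), which we identify with the K-theory of the crossed product.

\begin{lem}\label{lem:involution}
\leavevmode
\begin{enumerate}[(i)]
\item We have $K^0_\sigma(Q')\cong\Z_2$ and $K^1_\sigma(Q')=0$. There is a compact solid torus in $Q'\cap\{t>0\}$, with interior $U\cong S^1\times\R^4$, such that $K^0(U)\to K^0_\sigma(Q')$ is surjective.
\item We have $K^0_\sigma(Q)=0$ and $K^1_\sigma(Q)\cong\Z$. Under this isomorphism, the map $K^1(E\times(0,\infty))\to K^1_\sigma(Q)$ induced by inclusion is the restriction map to $K^1(F\times(0,\infty))\cong\Z$.
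\end{enumerate}
\end{lem}
\begin{proof}
Let $R=\R\times\C\times\R$, with the involution $\sigma(x,\eta,t)=(-x,\bar\eta,-t)$. The map
\begin{equation}
R\times\R\to Q',\qquad(x,\eta,t,\varphi)\mapsto\big([1:e^{2(x+i\varphi)}:e^{x+i\varphi}\eta],t\big)
\end{equation}
identifies $Q'$ equivariantly with the mapping torus of $h(x,\eta,t)=(x,-\eta,t)$. As a representation, $R$ is the sum of a trivial line and three copies of the sign representation $\R_-$. The exact sequence of $\{0\}\subseteq\R_-$ gives $K^0_\sigma(\R_-)\cong\Z$ and $K^1_\sigma(\R_-)=0$. By equivariant Bott periodicity, $K^1_\sigma(R)\cong\Z$ and $K^0_\sigma(R)=0$.

Rotating the $(x,t)$-plane gives an equivariant isotopy from $h\sigma$ to the reflection of the trivial line. Since $\sigma$ acts trivially on equivariant K-theory, $h$ acts by $-1$. The exact sequence of the mapping torus now gives $K^0_\sigma(Q')\cong\Z_2$ and $K^1_\sigma(Q')=0$.

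The involution exchanges the two components of $Q\setminus Q'$, each of which is a copy of $\R^3$. So there is an exact sequence
\begin{equation}\label{eqn:Q}
0\to K^1_\sigma(Q)\xrightarrow{\rho}K^1(F\times\R)\xrightarrow{\partial}K^0_\sigma(Q')\to K^0_\sigma(Q)\to0,
\end{equation}
where $K^1(F\times\R)\cong\Z$. The map $\rho$ factors through the $\sigma$-invariant part of $K^1(Q)$. We have
\begin{equation}
K^1(Q)\cong K^0(E)=\widetilde K^0(\C P^2)=\Z\mu\oplus\Z\mu^2,
\end{equation}
where $1+\mu$ is the class of the Hopf bundle. Restriction to $F$ sends $m\mu+n\mu^2$ to $m$. Since $\kappa$ is isotopic to complex conjugation on $\C P^2$, we have $\kappa^*\mu=(1+\mu)^{-1}-1=-\mu+\mu^2$. As $\sigma$ reverses the factor $\R$,
\begin{equation}\label{eqn:sigma}
\sigma^*(m\mu+n\mu^2)=m\mu-(m+n)\mu^2.
\end{equation}
Invariant classes therefore satisfy $m=-2n$, so the image of $\rho$ lies in $2\Z$. By \eqref{eqn:Q}, this image equals $2\Z$, the map $\partial$ is surjective, and $K^0_\sigma(Q)=0$. We identify $K^1_\sigma(Q)$ with $\Z$ by means of $\frac12\rho$.

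Let $y=m\mu+n\mu^2$ be a class in $K^1(E\times(0,\infty))\cong K^1(Q)$. Its image in $K^1_\sigma(Q)$ has underlying class $y+\sigma^*y$, which restricts to $2m$ by \eqref{eqn:sigma}. This proves (ii).

Finally, $O=\{[1:\zeta:w]:|\zeta|<1\}\times\R$ is a neighbourhood of $F\times\R$ that is disjoint from $\sigma O$. By naturality, the surjection $\partial$ factors through $K^0(O\cap Q')$. Now $O\cap Q'\cong S^1\times\R^4$, and it contains a compact solid torus in $\{t>0\}$ whose interior includes by a K-equivalence. This proves (i).
\end{proof}

We can now realise all the required groups.

\begin{prp}\label{prop:seeds}
Let $\Gamma_0,\Gamma_1$ be countable abelian groups that are not both uniquely $2$-divisible. Then there is an admissible groupoid $\G_0$ with $K_i(C^*(\G_0))\cong\Gamma_i$ for $i=0,1$. If one of the groups has a direct summand $\Z$, then $\G_0$ can be chosen principal and oriented. If one of them has a direct summand $\Z_{2^n}$ with $1\leq n<\infty$, then $\G_0$ can be chosen principal.
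\end{prp}
\begin{proof}
We read the indices of $\Gamma_i$ modulo $2$. Each construction below works for all large $q$, so we are free to choose the parity of $q$.

\smallskip
\emph{Case 1: $\Gamma_q=\Z\oplus\Lambda_0$.} Put $\Lambda_1=\Gamma_{q+1}$, and take $\G_0$ to be the manifold $X$ of \eqref{eqn:K-Moore}, viewed as a groupoid of units.

\smallskip
\emph{Case 2: $\Gamma_q=\Z_{2^n}\oplus\Lambda_0$.} Put $\Lambda_1=\Gamma_{q+1}$, and let $\G_1$ be the manifold $(\R P^{2n}\setminus\{\mathrm{pt}\})\times\R^{q-2n}$. Its K-theory is $\Z_{2^n}$ in degree $q$ and zero in degree $q+1$ (\cite[Section 2.7]{Ati67}). Glue it to $X$ along a ball. By Lemma \ref{lem:glue}, this cancels the summand $\Z p$ and gives a principal groupoid with the required K-theory.

\smallskip
\emph{Case 3: $\Gamma_q$ has a subgroup $\Lambda_0$ of index $2$.} Put $\Lambda_1=\Gamma_{q+1}$ and choose $\gamma\in\Gamma_q\setminus\Lambda_0$. Let $\G_1$ be the germ groupoid of $\sigma\times\id$ on $Q\times\R^{q-5}$. It equals the transformation groupoid, since the fixed point set is nowhere dense. It is admissible, with fundamental domain $\Phi=\{t>0\}$.

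The manifold $\Phi$ is homotopy equivalent to $\C P^1$. Embed a $2$-sphere in $\Phi$ that represents twice the generator of $\pi_2(\Phi)$. Its normal bundle has vanishing second Stiefel--Whitney class and rank at least $3$, so it is trivial. Let $N$ be a compact tubular neighbourhood, with interior $U\cong S^2\times\R^{q-2}$. Embed $N$ in $X$ as a tubular neighbourhood of a sphere that represents $2\gamma\in\Lambda_0$.

By Lemma \ref{lem:involution}(ii), the map $K^q(U)\to K_q(C^*(\G_1))\cong\Z$ is given by extension to $\Phi$ followed by restriction to $F\times(0,\infty)\times\R^{q-5}\cong\R^{q-2}$. The Chern character is an integral isomorphism for both $U$ and $\R^{q-2}$. It identifies this map with the projection onto $H_c^{q-2}(U)\cong H_2(U)$, followed by the intersection number with this copy of $\R^{q-2}$. So $p\mapsto0$ and $e\mapsto\pm2$. Thus \eqref{eqn:MV} is injective. Its cokernel is $\Lambda_1$ in degree $q+1$, and in degree $q$ it is
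\begin{equation}
(\Z\oplus\Lambda_0)/\langle(\pm2,2\gamma)\rangle\cong\Gamma_q,\qquad(m,\lambda)\mapsto\lambda\mp m\gamma.
\end{equation}

\smallskip
\emph{Case 4: $\Gamma_{q+1}=\Z_{2^\infty}\oplus\Lambda_1$.} Put $\Lambda_0=\Gamma_q$. Add to the wedge \eqref{eqn:Moore} the mapping telescope of the doubling map of the circle. The corresponding open set $X$ has
\begin{equation}
K^q(X)=\Z p\oplus\Lambda_0,\qquad K^{q+1}(X)=\Z[\tfrac12]\oplus\Lambda_1.
\end{equation}
Let $\G_1$ be the germ groupoid of $\sigma\times\id$ on $Q'\times\R^{q-5}$, which is admissible as before. By Lemma \ref{lem:involution}(i), its fundamental domain $\{t>0\}$ contains a compact solid torus $N$, with interior $U$, such that $K^{q+1}(U)\cong\Z$ maps onto $K_{q+1}(C^*(\G_1))\cong\Z_2$. Embed $N$ in $X$ around a circle that represents $1\in\Z[\frac12]=H_1(X)$. Then \eqref{eqn:MV} is injective. Its cokernel is $\Lambda_0$ in degree $q$, and in degree $q+1$ it is
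\begin{equation}
\frac{\Z_2\oplus\Z[\frac12]}{\langle(1,1)\rangle}\oplus\Lambda_1\cong\frac{\Z[\frac12]}{2\Z}\oplus\Lambda_1\cong\Gamma_{q+1}.
\end{equation}

\smallskip
These cases are exhaustive. If $\Gamma_i\neq2\Gamma_i$ for some $i$, then Case 3 applies. Otherwise, both groups are $2$-divisible and one of them has an element of order $2$. That group then contains $\Z_{2^\infty}$, which is divisible and hence a direct summand, so Case 4 applies.
\end{proof}

\section{The obstruction}\label{sec:obstruction}

In this section, we prove Theorem \ref{thm:D}. We work with full C$^*$-algebras and do not assume that groupoids are Hausdorff. We begin with a version of the transverse fundamental class (cf.\ \cite{Con86,HS87}).

\begin{prp}\label{prop:fundamental}
Let $\G$ be an oriented germ groupoid on a disjoint union $T$ of copies of $\R^q$. Then there is a non-zero homomorphism $K_q(C^*(\G))\to\Z$.
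\end{prp}
\begin{proof}
Taking the product with $\R$ or $\R^2$, we may assume that $q=2m\geq2$. Choose positively oriented coordinates on each component of $T$. The derivative is then a cocycle $\delta$ from $\G$ to the connected group $G=GL_q^+(\R)$. Let $V$ be the dual of the standard representation of $G$. Then $T\times V$ is the cotangent bundle of $T$, and we let $\widehat\G=\G\ltimes(T\times V)$. Fix a component $O$ of $T$. Let $p\in K_0(C^*(\G))$ and $\widehat p\in K_0(C^*(\widehat\G))$ be the images of the point classes of $O$ and $O\times V$.

We first construct a homomorphism $K_0(C^*(\G))\to K_0(C^*(\widehat\G))$ that sends $p$ to $\pm2^m\widehat p$. The symbol of the signature operator defines an element of $KK^{SO(q)}(\C,C_0(V))$ whose underlying class is $\pm2^m$ times the Bott generator. For a connected Lie group, restriction to a maximal compact subgroup is surjective on equivariant KK-theory (\cite[Corollary 5.7]{Kas88}). So this element lifts to some $x\in KK^G(\C,C_0(V))$. For every separable $G$-algebra $B$, the descent of $1_B\otimes x$ gives a homomorphism
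\begin{equation}\label{eqn:descent}
K_0(B\rtimes G)\to K_0\big((B\otimes C_0(V))\rtimes G\big),
\end{equation}
which is natural in $B$.

Let $B$ be the C$^*$-algebra of the skew product $\G\times_\delta G$, with $G$ acting by right translation. The semidirect product $(\G\times_\delta G)\rtimes G$ is isomorphic to the product of $\G$ and the pair groupoid on $G$. Hence $B\rtimes G\cong C^*(\G)\otimes\K$. The map $(g,h,v)\mapsto(g,hv,h)$ is an equivariant isomorphism from $(\G\times_\delta G)\times V$ to $\widehat\G\times_\delta G$. So, in the same way, $(B\otimes C_0(V))\rtimes G\cong C^*(\widehat\G)\otimes\K$. These isomorphisms are compatible with replacing $\G$ by its open subgroupoid of units $O$. In that case $B=C_0(O\times G)$, and \eqref{eqn:descent} becomes the external product $K^0(O)\to K^0(O\times V)$ with the underlying class of $x$. By naturality, \eqref{eqn:descent} sends $p$ to $\pm2^m\widehat p$.

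It remains to find a homomorphism $K_0(C^*(\widehat\G))\to\Z$ that sends $\widehat p$ to $\pm1$. Let $\K$ act on the Hilbert space $L^2(T)$ of half-densities. Connes' tangent groupoid gives a $^*$-homomorphism
\begin{equation}
\mathrm{Op}:C_0(T\times V)\to\mathcal A=C_b((0,1],\K)/C_0((0,1],\K).
\end{equation}
Since $C_0((0,1],\K)$ is contractible, evaluation at $1$ induces a homomorphism $K_0(\mathcal A)\to\Z$. Its composition with $\mathrm{Op}_*$ is the analytic index, which sends the Bott generator of $O\times V$ to $\pm1$ (\cite[Section II.5]{Con94}).

Let $\gamma:U\to U'$ be a diffeomorphism with germs in $\G$, and let $v_\gamma$ be the partial isometry that it induces on $L^2(T)$. The tangent groupoid is functorial for open embeddings. Hence, for $f\in C_0(U\times V)$,
\begin{equation}
v_\gamma^*v_\gamma\mathrm{Op}(f)=\mathrm{Op}(f),\qquad v_\gamma\mathrm{Op}(f)v_\gamma^*=\mathrm{Op}(\gamma\cdot f).
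\end{equation}
Represent $\mathcal A$ faithfully and non-degenerately, and cut each multiplier $v_\gamma$ down by the support projection of $\mathrm{Op}(C_0(U\times V))$. This gives a covariant representation of the inverse semigroup of open bisections of $\G$ acting on $C_0(T\times V)$. Restrict it to a countable inverse subsemigroup that is a basis for the topology of $\G$. The corresponding crossed product is $C^*(\widehat\G)$ (\cite[Theorem 9.8]{Exe08}). So $\mathrm{Op}$ extends to a $^*$-homomorphism $C^*(\widehat\G)\to\mathcal A$, and this induces the required map.
\end{proof}

The next lemma is a standard argument (cf.\ \cite[Lemma 4.4]{Izu04}).

\begin{lem}\label{lem:two}
Let $\alpha$ be an action of $\Z_2$ on a separable C$^*$-algebra $A$. If $K_*(A)$ is uniquely $2$-divisible, then so is $K_*(A\rtimes_\alpha\Z_2)$.
\end{lem}
\begin{proof}
For any separable C$^*$-algebra $B$, the K\"unneth theorem shows that $K_*(B\otimes\O_3)$ is annihilated by $4$, and that it vanishes precisely when $K_*(B)$ is uniquely $2$-divisible. Put $C=A\otimes\O_3$, with the action $\alpha\otimes\id$. Then $K_*(C)=0$, so $K_*(C\rtimes\Z)=0$ by the Pimsner--Voiculescu sequence. The algebra $C\rtimes\Z$ is the mapping torus of the dual automorphism $\beta$ of $C\rtimes\Z_2$ (\cite[Proposition 10.3.2]{Bla98}). Hence $1-\beta_*$ is invertible on $K_*(C\rtimes\Z_2)$. On the other hand, $C\rtimes\Z_2=(A\rtimes_\alpha\Z_2)\otimes\O_3$, so $(1-\beta_*)^3=4(1-\beta_*)=0$. Therefore $K_*(C\rtimes\Z_2)=0$.
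\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}]
Choose a complete transversal $T$ that is a disjoint union of copies of $\R^q$, and let $\G$ be the associated germ groupoid. In both cases of the theorem, $A$ is Morita equivalent to $C^*(\G)$. If $\F$ is transversely orientable, then Proposition \ref{prop:fundamental} gives a homomorphism from $K_q(A)$ onto an infinite cyclic group, and this homomorphism splits.

In general, the sign of the Jacobian is a continuous cocycle $w:\G\to\Z_2$. The skew product $\widetilde\G=\G\times_w\Z_2$ is an oriented germ groupoid on $T\times\Z_2$. The Fourier transform on $\Z_2$ gives $C^*(\widetilde\G)\cong C^*(\G)\rtimes\Z_2$, where $\Z_2$ acts by multiplication by $(-1)^w$. By Proposition \ref{prop:fundamental}, $K_q(C^*(\widetilde\G))$ is not $2$-divisible. By Lemma \ref{lem:two}, $K_*(A)$ is not uniquely $2$-divisible.
\end{proof}

\section{Foliation models}\label{sec:models}

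We now assemble the proofs of the remaining results.

\begin{proof}[Proof of Theorem \ref{thm:A}]
The algebra $A\otimes M_{2^\infty}$ is a stable UCT Kirchberg algebra with K-theory $K_*(A)\otimes\Z[\frac12]$. So (ii) and (iii) are equivalent by the Kirchberg--Phillips theorem. Since $A$ is nuclear, (i) implies (ii) by Theorem \ref{thm:D}.

Assume (ii). By Proposition \ref{prop:seeds}, there is an admissible groupoid $\G_0$ with $K_i(C^*(\G_0))\cong K_{i+1}(A)$. Let $\G$ be the groupoid given by Theorem \ref{thm:iteration}, and let $(M,\F)$ be the foliation associated to $\G$ by Proposition \ref{prop:realise}. By Section \ref{subsec:foliations}, $\F$ is minimal and has a Hausdorff holonomy groupoid, and $C^*_r(M,\F)$ is a stable UCT Kirchberg algebra with the same K-theory as $A$. It is isomorphic to $A$ by the Kirchberg--Phillips theorem.

If the K-theory is finitely generated, then (ii) implies that one of the K-groups has a direct summand $\Z$ or $\Z_{2^n}$ with $n\geq1$. We may then take $\G_0$, and hence $\G$, to be principal. In that case $\F$ has no holonomy.
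\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The condition is necessary by Theorem \ref{thm:D}. If it holds, then $\G_0$ can be chosen principal and oriented in the previous proof, and $\G$ inherits both properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
We have $K_1(\O_k)=0$ for all $k$, while $K_0(\O_k)\cong\Z_{k-1}$ for $k<\infty$ and $K_0(\O_\infty)\cong\Z$ (\cite{Cun81}). Now apply Theorems \ref{thm:A} and \ref{thm:B}.
\end{proof}

We finish with some models on closed manifolds. They combine Hirsch's construction (\cite{Hir75,BHS06}) with a computation of Exel, an Huef and Raeburn (\cite{EHR11}).

\begin{prp}
Let $k\equiv3\pmod4$ be a positive integer. Then $\O_k\otimes\K$ is the C$^*$-algebra of a codimension two foliation of a closed $5$-manifold.
\end{prp}
\begin{proof}
Write $k=2d-1$, so that $d\geq2$ is even. Let $f:\T^2\to\T^2$ be the $d$-fold covering given by the matrix $\left(\begin{smallmatrix}0&d\\1&d-2\end{smallmatrix}\right)$. Its characteristic polynomial $x^2-(d-2)x-d$ is negative at $\pm1$, so both eigenvalues have modulus greater than $1$. Hence the germ groupoid $\G$ generated by the local branches of $f$ is the Deaconu--Renault groupoid of $f$, and $C^*_r(\G)$ is the Exel crossed product of $f$ (\cite{EV06}).

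By \cite{EHR11}, this is a UCT Kirchberg algebra. Its K-theory fits into a six-term exact sequence with the endomorphism $1-d(f^*)^{-1}$ of $K^*(\T^2)$. On $K^0(\T^2)$, this endomorphism is $\mathrm{diag}(1-d,2)$. On $K^1(\T^2)$, it has determinant $1+(d-2)-d=-1$. Thus
\begin{equation}
K_0(C^*_r(\G))\cong\Z_{d-1}\oplus\Z_2\cong\Z_{k-1},\qquad K_1(C^*_r(\G))=0.
\end{equation}

Let $B^3$ be the closed unit ball, and let $e:\T^2\to\mathrm{int}(B^3)$ be an embedding. For small $\delta>0$, the map $h(x,v)=(f(x),e(x)+\delta v)$ embeds $\T^2\times B^3$ in its own interior. Remove the interior of the image, and identify the two boundary components of the remainder by $h$. The fibres over $\T^2$ are connected and transverse to the boundary. They define a foliation of the resulting closed $5$-manifold, whose holonomy pseudogroup is generated by the local branches of $f$. The Kirchberg--Phillips theorem completes the proof.
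\end{proof}

\begin{rmk}
The holonomy pseudogroup of a foliation of a closed manifold is compactly generated (\cite{Hae02}), whereas Theorem \ref{thm:iteration} adjoins infinitely many generators. We do not know whether $\O_k\otimes\K$ has a model on a closed manifold when $k\equiv1\pmod4$ or $k=\infty$. We also do not know whether holonomy can be avoided in Cases 3 and 4 of Proposition \ref{prop:seeds}.
\end{rmk}

\end{document}
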